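\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}
\newenvironment{proof}{\paragraph{Proof}}{\qed}
\let\hat\widehat
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Priority sampling through joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given several tables of weighted rows, we want to sample each table on its
own, and later estimate the total weight of an arbitrary subset of their join.
For one table, priority sampling solves this problem almost optimally. For
multi-way joins, one has had to choose. Samples allow any selection but may
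fail to join, while linear sketches have good error bounds but need the
selection in advance.

We introduce trie priority sampling, which has both advantages. Each table is
viewed as a trie, and at every node we rank the children by priorities whose
random numbers are shared between the tables. The sample size has a hard
bound and the estimates are unbiased. For any fixed join, cyclic or not, and any
selection, $k$ rows per table give variance $O(1/k)$ times the product of the
self-join sizes. This is the guarantee known from sketches, with no
dependence on the table sizes. The hidden constant is linear in the number of
join conditions for trees and cycles. Allowing a small bias, the sample
size is quasi-polynomial in the number of tables for every join.

Finally, we prove near-optimality. Up to logarithmic factors, we determine the
sample size needed for an error of $\eps$ times the bound given by any
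exact fractional edge cover. Moreover, for every database, one generic scheme comes
within polylogarithmic factors of the best worst-case error of any summary,
sample or not, tailored to the weights and shapes of its tries.
\end{abstract}

\section{Introduction}
Duffield, Lund, and Thorup \cite{DLT} introduced priority sampling so that one
small sample could answer subset sum queries not known at the time of sampling.
Szegedy \cite{Sze} proved their conjecture that it is optimal up to one extra
item. One of their examples combines sampled sales records with a weather
database. This is a join, and it works because the second table is kept in
full. If all tables are sampled, the rows kept from one table may match none
of the rows kept from the next. This has been a basic obstacle to answering
queries from samples since \cite{AGPR,CMN}. We will show how to overcome it,
nearly as well as is possible.

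Our setting is as follows. We have an ordered set $V$ of attributes and $r$
tables. Table $i$ uses a non-empty set $V_i\subseteq V$ of at most $d$
attributes. Each of its rows has a distinct \emph{key} assigning values to
$V_i$, a positive weight, and a \emph{record} with any other information. The
\emph{join} $J$ consists of the assignments $x$ to $V$ that restrict to a key in
every table. We write $w_i(x)$ for the weight of that row of table $i$, and
$w(x)=\prod_i w_i(x)$. After sampling, we are given a function
$\phi(x)\in[-1,1]$ of the keys and records of the rows of $x$, and we want to
estimate
\[W=\sum_{x\in J}\phi(x)w(x).\]
A subset sum is the case where $\phi$ is an indicator. Letting $\phi$ carry
signs, we also cover the full contraction of a real tensor network. A table
playing several roles in the join is sampled once for each role.

Let $c_v\geq1$ be the number of tables using attribute $v$. Then
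$t=\sum_v(c_v-1)$ is the number of join conditions. We call $v$ \emph{shared} if
$c_v\geq2$ and \emph{private} otherwise, and we put the private attributes last
in the order. Rows that agree on all shared attributes can be told apart by a
private identifier. For an assignment $y$ to the shared attributes of table $i$,
let $f_i(y)$ be the total weight of the rows agreeing with $y$, and define
\[\|w_i\|_p=\Big(\sum_y f_i(y)^p\Big)^{1/p}.\]
Thus $\|w_i\|_2^2$ is the self-join size of table $i$.

\subsection{Trie Priority Sampling}\label{sec:scheme}
We arrange the keys of each table in a trie with one level per attribute,
following the order of $V$. Each row gets a positive \emph{sampling weight},
which need not equal its weight. The sampling weight of a node is the sum over
the rows below it, and its \emph{share} is its sampling weight divided by that
of its parent. For $x\in J$ and $v\in V_i$, let $\rho_{i,v}(x)$ be the share of
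the node at level $v$ on the path of $x$ in table $i$.

Sampling proceeds in trials $j=1,2,\ldots$. For each trial $j$, attribute $v$,
and value $a$, we have an independent exponential random number
$\alpha_{j,v}(a)$ of mean one. These numbers are common to all nodes and all
tables. A node at level $v$ with value $a$ and share $\rho$ gets \emph{priority}
$\rho/\alpha_{j,v}(a)$. Its \emph{rank} is its position among its siblings by
decreasing priority. Ties have probability zero and are ignored.

The \emph{address} of a row in trial $j$ is $(j,(R_v)_{v\in V_i})$, where the
$R_v$ are the ranks along its path. For each table we fix a \emph{pattern}
$A_i$, which is a set of addresses closed under decreasing a coordinate.
\emph{The sample consists of the rows whose address is in $A_i$.} An address
identifies at most one row, so the sample has at most $|A_i|$ rows, counting
repetitions. With a sampled row we store its address and, for each node on its
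path, the share of the node and the priority of the next sibling in rank, or
$0$ if there is none.

\subsection{Selecting Subsets of a Join}
Our first result gives samples the variance bound of sketches. For each
attribute, we choose one of the tables using it as its \emph{leader}. The other
tables using it are its \emph{followers}.

\begin{theorem}\label{thm:var}
Suppose table $i$ is a follower of $d_i$ attributes. For any integers $m\geq1$
and $K\geq2$, trie priority samples of at most $mK^{d_i}$ rows from each table $i$
give, for every $\phi$, an estimate $\hat W$ with
\[\E[\hat W]=W\qquad\mbox{and}\qquad
\Var[\hat W]\leq\frac1m\Big(1+\frac2{K-1}\Big)^t\prod_i\|w_i\|_2^2.\]
\end{theorem}

With $K=2$, the factor in front is $3^t/m$. With $K=2t+1$, it is below $3/m$.
If the incidence graph of tables and attributes is a tree, we root it at a
table and let each attribute be led by its parent. Then $d_i\leq1$, so
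$O(t/\eps^2)$ rows per table give standard deviation $\eps\prod_i\|w_i\|_2$.
The same holds for a cycle of tables. If the shared attributes are the edges of
a simple planar graph, we can arrange that $d_i\leq3$, and $O(t^3/\eps^2)$ rows
suffice. By choosing the leaders adaptively, we avoid exponential growth for
all joins.

\begin{theorem}\label{thm:quasi}
For any join of $r\geq2$ tables and any $\eps\in(0,1)$, trie priority samples of
\[\eps^{-2}\exp\Big(O\big(\log^3r+\log^2r\,\sqrt{\log(1/\eps)}\big)\Big)\]
rows per table give, for every $\phi$, an estimate with
$\E[(\hat W-W)^2]\leq\eps^2\prod_i\|w_i\|_2^2$.
\end{theorem}

In the next two theorems, the hidden constants depend only on the sets $V_i$. A
\emph{fractional edge cover} is a choice of $\theta_i\in(0,1]$ with
$\sum_{i:v\in V_i}\theta_i\geq1$ for every shared $v$. It is \emph{exact} if
all these sums equal one. Every cover gives an upper bound
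$\prod_i\|w_i\|_{1/\theta_i}$ on the weight of the join \cite{Fri}. For unit
weights and no private attributes, this is the AGM bound \cite{AGM}.

\begin{theorem}\label{thm:agm}
Consider a fractional edge cover and $\eps\in(0,1)$. Set $p_i=1/\theta_i$ and
$k_i=\lceil\eps^{-\max\{2,p_i\}}\rceil$. Trie priority samples of at most
$k_i(1+\ln k_i)^d$ rows from each table $i$ give, for every $\phi$, an unbiased
estimate with $\E|\hat W-W|=O(\eps\prod_i\|w_i\|_{p_i})$.
\end{theorem}

For exact covers, we will see that the exponent $\max\{2,p_i\}$ cannot be
improved for any table with a shared attribute.

Our last result is a version for joins of the near-optimality conjectured in
\cite{DLT}. The competitors need not be samples. Let records have $b\geq4$ bits.
A \emph{summary scheme of size $k$} maps each table separately to $kb$ bits,
using shared randomness, and later estimates $W$ from these bits, the
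randomness, and $\phi$. For a family $\mathcal D$ of databases, specified by keys and
weights, let $\OPT_k(\mathcal D)$ be the infimum over such schemes of the
worst-case value of $\E|\hat W-W|$. The worst case is over the databases in
$\mathcal D$, their records, and the indicators $\phi$. The scheme may be biased,
and it may be tailored to $\mathcal D$.

The \emph{shape} of a database is its list of weighted tries with the attribute
values erased. For a single table with a single attribute, the shape is just the
weight sequence.

\begin{theorem}\label{thm:opt}
For every $k\geq1$ there are unbiased schemes as follows. In both, a table is
sampled without any knowledge of the data in the other tables.
\begin{itemize}
\item[(a)] The first keeps $O(k(1+\ln k)^d)$ rows per table. On any database
with unit weights, $\E|\hat W-W|=O(\OPT_k(\mathcal D))$, where $\mathcal D$
consists of the unit weight databases with the same table sizes.
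\item[(b)] Suppose tables have at most $N\geq k$ rows and weights in $[1,N]$,
and let $L=1+\log_2N$. The second scheme keeps $O(kL^{2d+1})$ rows per table. On
any such database, $\E|\hat W-W|=O(L^{(d+1)r}\,\OPT_k(\mathcal D))$, where
$\mathcal D$ consists of the databases with the same shape.
\end{itemize}
\end{theorem}

\subsection{Relation to earlier schemes}
To see the difficulty, consider three complete $n\times n$ tables with unit
weights, joined in a triangle. Both the join size and $\prod_i\|w_i\|_2$ are
$n^3$. With \emph{independent samples} of $k$ rows, we expect to see only
$(k/n)^3$ join tuples. With \emph{hash-based sampling}, we keep a row if both its
values have small hashes. This leaves about $\sqrt k$ values per attribute, so a
selection on one attribute can have error around $n^3/k^{1/4}$.
Theorem~\ref{thm:var} gives $O(n^3/\sqrt k)$.

Coordinated samples for joins were developed in \cite{EN,VMZC,CY}, partly for
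more than two tables. Lower bounds appear in \cite{HYPM,LW}, and the related
problem of counting subgraphs in bounded degree graphs is treated in \cite{KKP}.
Closest to our work, Daliri et al.\ \cite{DFMSZ} showed that coordinated
priority sampling by squared weights estimates the inner product of two vectors
with the variance of a sketch. This is essentially Theorem~\ref{thm:var} for
two tables, and we take the squared weights from them. We know of no earlier
sampling scheme with such a bound for general joins.

\emph{Linear sketches} for joins go back to \cite{AGMS,DGGR}. For error
$\eps\prod_i\|w_i\|_2$, the recent work of Heddes et al.\ \cite{HNGN} uses
$O(t/\eps^2)$ counters per table for acyclic tensor networks and $O(3^t/\eps^2)$
in general. We match the first bound and remove the exponential dependence on
$t$ from the second, while allowing the selection to be made afterwards.
Sketches keep the advantage of handling updates in any order.

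Walking down tries one attribute at a time is standard in join algorithms
\cite{Vel}, and random walks are used to sample from joins in
\cite{LWYZ,DLTao,KHFH}. These methods have access to the full tables when the
query is made. Our use of thresholds comes from \cite{DLT} and its
extensions to exponential and coordinated ranks \cite{CK,CKS}. The idea that the
top choice under one distribution has a rank under another that is governed by
their ratio is the Poisson matching lemma of \cite{LA}.

\subsection{Outline of the Paper}
In Section~\ref{sec:unbias} we define the estimator, prove it unbiased, and
bound its variance. In Section~\ref{sec:sketch} we prove Theorems~\ref{thm:var}
and~\ref{thm:quasi}. In Section~\ref{sec:hyper} we introduce a pattern that
needs no leaders chosen in advance, and prove Theorem~\ref{thm:agm}. Section~\ref{sec:opt}
contains the lower bounds and the proof of Theorem~\ref{thm:opt}. In
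Section~\ref{sec:stream} we draw the samples in one pass over a sorted table,
and we conclude in Section~\ref{sec:concl}.

\section{Unbiased estimation with trie priority sampling}\label{sec:unbias}
For each $x\in J$, the estimator follows a \emph{plan}. It consists of a leader
$\ell(v)$ for each attribute, rank limits $K_{i,v}\geq1$ with
$K_{\ell(v),v}=1$, and a number $m\geq1$ of trials. We require that
$(m,(K_{i,v})_{v\in V_i})\in A_i$ for every table $i$. The plan may depend on $x$
through the shares $\rho_{i,v}(x)$, but not on the random numbers.

Fix a trial $j$ and an attribute $v$. We say that $x$ is \emph{hit at $v$} if,
in each table $i$ using $v$, its node at level $v$ has rank at most $K_{i,v}$.
Let the threshold $\tau_i$ be the $(K_{i,v}+1)$st highest priority among this
node and its siblings, or $0$ if there is none. Set $F(s)=1-e^{-s}$, with
$\rho/0=\infty$ and $F(\infty)=1$. Writing $\rho_i=\rho_{i,v}(x)$ and
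$\ell=\ell(v)$, we define
\begin{equation}\label{eq:Z}
Z_{j,v}(x)=\frac1{\rho_\ell}\cdot
\frac{F(\rho_\ell/\tau_\ell)}{F\big(\min_{i:v\in V_i}\rho_i/\tau_i\big)}
\end{equation}
if $x$ is hit at $v$, and $Z_{j,v}(x)=0$ otherwise. The first factor corrects for
the choice of the leader, and the second for the chance that a follower loses
this choice. Our estimates are
\[\hat w(x)=\frac{w(x)}m\sum_{j=1}^m\prod_{v\in V}Z_{j,v}(x)
\qquad\mbox{and}\qquad \hat W=\sum_{x\in J}\phi(x)\hat w(x).\]

These can be computed from the samples. If the product for trial $j$ is
non-zero, then all rows of $x$ have their addresses in the patterns. To find
$\tau_i$, take the address of the row of $x$, replace the rank at $v$ by
$K_{i,v}$, and replace all later ranks by $1$. This address is in $A_i$. Either
it holds a row which stores $\tau_i$, or it is empty and $\tau_i=0$.

\subsection{A single attribute}
\begin{lemma}\label{lem:one}
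We have $\E[Z_{j,v}(x)]=1$. If $K_{i,v}\geq2$ for all followers $i$ of $v$, then
\[\E[Z_{j,v}(x)^2]\leq M_v(x):=\frac1{\rho_\ell}+
\sum_{\textnormal{followers }i}\frac2{(K_{i,v}-1)\rho_i}.\]
\end{lemma}
\begin{proof}
Let $a$ be the value of $x$ at $v$, and drop the subscripts $j$ and $v$. As in
\cite{DLT}, we first fix the random numbers of all values other than $a$. Let
$\tau_i'$ be the $K_i$th highest priority among the siblings of the node of $x$
in table $i$, not counting the node itself, or $0$ if there is none. Set
\[X=\rho_\ell/\tau_\ell'\qquad\mbox{and}\qquad
Y=\min_{\textnormal{followers }i}\rho_i/\tau_i',\]
where $Y=\infty$ if there are no followers. Then $x$ is hit exactly when
$\alpha(a)<\min\{X,Y\}$. This has probability $F(\min\{X,Y\})>0$, and when it
happens, $\tau_i=\tau_i'$ for all $i$. Hence
\[\E[Z]=\frac{\E[F(X)]}{\rho_\ell}\qquad\mbox{and}\qquad
\E[Z^2]=\frac1{\rho_\ell^2}\,\E\left[\frac{F(X)^2}{F(\min\{X,Y\})}\right].\]
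The shares of the siblings in table $\ell$ sum to $1-\rho_\ell$, so
$1/\tau_\ell'$ is exponential with rate $1-\rho_\ell$. This gives
$\E[e^{-X}]=1-\rho_\ell$ and $\E[e^{-2X}]=(1-\rho_\ell)/(1+\rho_\ell)$, also
when $\rho_\ell=1$. Therefore
\[\E[F(X)]=\rho_\ell\qquad\mbox{and}\qquad
\E[F(X)^2]=\frac{2\rho_\ell^2}{1+\rho_\ell}\leq2\rho_\ell^2.\]
In particular, $\E[Z]=1$.

For the second moment, we use $1/F(Y)=1+1/(e^Y-1)\leq1+1/Y$. Whether or not
$Y<X$, we get
\begin{equation}\label{eq:split}
\frac{F(X)^2}{F(\min\{X,Y\})}\leq F(X)+\frac{F(X)^2}Y
\leq F(X)+\sum_{\textnormal{followers }i}\frac{F(X)^2\,\tau_i'}{\rho_i}.
\end{equation}
Next we bound $\E[\tau_i']$. View the reciprocal priority of each sibling as the
first arrival of a Poisson process whose rate is its share. The rates sum to at
most one, so $1/\tau_i'$ stochastically dominates the $K_i$th arrival of a unit
rate process. The reciprocal of this arrival time has mean $1/(K_i-1)$, so
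$\E[\tau_i']\leq1/(K_i-1)$.

Finally, $F(X)^2$ is non-decreasing in the independent random numbers, while
$\tau_i'$ is non-increasing. By Harris' inequality \cite{Har}, two such
functions have non-positive covariance. Thus
$\E[F(X)^2\tau_i']\leq2\rho_\ell^2/(K_i-1)$, and the lemma follows from
(\ref{eq:split}).
\end{proof}
Different attributes use independent random numbers, so for any plans,
\begin{equation}\label{eq:unbias}
\E[\hat w(x)]=w(x)\qquad\mbox{and}\qquad\E[\hat W]=W.
\end{equation}

\subsection{Variance over any subset}
Join tuples share rows and values, which usually makes their estimates
positively correlated. The leaders remove this problem.

\begin{lemma}\label{lem:sum}
Suppose the plans of all tuples in $I\subseteq J$ have the same leaders, and
rank limits at least $2$ for all followers. Let $m(x)$ be the number of trials
for $x$. Then
\[\Var\Big[\sum_{x\in I}\phi(x)\hat w(x)\Big]\leq
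\sum_{x\in I}\frac{w(x)^2}{m(x)}\prod_vM_v(x).\]
\end{lemma}
\begin{proof}
In a given trial, at most one tuple of $I$ is hit at all attributes. Indeed, its
values before $v$ determine a node in the trie of $\ell(v)$, and its value at
$v$ must be that of the top ranked child. The contribution of trial $j$ thus has
at most one non-zero term. By Lemma~\ref{lem:one}, its second moment is at most
\[\sum_{x\in I:\,m(x)\geq j}\frac{w(x)^2}{m(x)^2}\prod_vM_v(x).\]
The trials are independent, so we can sum over $j$.
\end{proof}
To evaluate such sums, we use the following rule. Suppose $g_v(x)\geq0$ depends
only on the values of $x$ up to and including $v$. Suppose also that for fixed
earlier values, its sum over the value at $v$ is at most $\gamma_v$. Summing out
the attributes from last to first, we get
\begin{equation}\label{eq:rule}
\sum_{x\in J}\prod_vg_v(x)\leq\prod_v\gamma_v.
\end{equation}
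Any non-empty product of shares at $v$ qualifies with $\gamma_v=1$.

\section{Comparison with sketches}\label{sec:sketch}
By \emph{power $p$ sampling weights}, we mean that a row of table $i$ with weight
$w$ and shared values $y$ gets sampling weight $wf_i(y)^{p-1}$. Its shares at the
shared levels multiply to $f_i(y)^p/\|w_i\|_p^p$, and those at the private levels
multiply to $w/f_i(y)$. Hence
\begin{equation}\label{eq:factor}
w_i(x)=\|w_i\|_p\prod_{\textnormal{shared }v\in V_i}\rho_{i,v}(x)^{1/p}
\prod_{\textnormal{private }v\in V_i}\rho_{i,v}(x).
\end{equation}
In this section we use $p=2$ and write $B=\prod_i\|w_i\|_2$.

\subsection{Fixed leaders}
We now prove Theorem~\ref{thm:var}. The pattern of table $i$ allows $m$ trials,
rank $1$ at the attributes it leads, and ranks up to $K$ at the others. It has
$mK^{d_i}$ addresses. All tuples use the corresponding plan, and the estimate is
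unbiased by (\ref{eq:unbias}).

By (\ref{eq:factor}), we have $w(x)^2\prod_vM_v(x)=B^2\prod_vg_v(x)$. Here $g_v$
is a single share if $v$ is private. If $v$ is shared, then
\[g_v=\prod_{h\neq\ell(v)}\rho_{h,v}+
\frac2{K-1}\sum_{i\neq\ell(v)}\ \prod_{h\neq i}\rho_{h,v},\]
where $h$ and $i$ range over the tables using $v$. All these products are
non-empty, so (\ref{eq:rule}) applies with
\[\gamma_v=1+\frac{2(c_v-1)}{K-1}\leq\Big(1+\frac2{K-1}\Big)^{c_v-1}.\]
Together with Lemma~\ref{lem:sum}, this completes the proof of
Theorem~\ref{thm:var}.

The bound in Lemma~\ref{lem:sum} is additive over tuples. If a query partitions
the join into any number of groups, the bound of Theorem~\ref{thm:var} therefore
holds for the sum of the variances of all the groups.

\subsection{Adaptive leaders}
In a dense join, some table must follow many attributes. However, a follower
needs a rank above $1$ only when it disagrees with the leader, and we will see
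that frequent disagreement implies a small contribution to $W$. To prove
Theorem~\ref{thm:quasi}, we spread the disagreements evenly over the tables.

As in \cite{HNGN}, we first normalize the join. An attribute used by $c\geq3$ tables
is replaced by a chain of $c-1$ copies, each used by two of them. Then
attributes used by the same two tables are merged. This changes neither the
rows, the norms, nor $W$. The shared attributes are now the $t\leq r^2/2$ edges of
a simple graph on the tables. We may assume $t\geq1$, for otherwise
Theorem~\ref{thm:var} applies. Set
\[K=2t+1,\qquad m=\lceil4/\eps^2\rceil,\qquad\Lambda=\ln(4/\eps),\]
\[\Delta=\lceil1+\log_2r+6\sqrt\Lambda\,\rceil,\qquad
Q=2\Delta(\lfloor\log_2r\rfloor+1).\]
The pattern allows $m$ trials, rank $1$ at private attributes, and ranks up to $K$
at shared attributes, of which at most $Q$ may exceed $1$. It has at most
$m(rK)^Q$ addresses, which is the size claimed in the theorem.

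\paragraph{The walk}
In each trial, we build a tuple $x$ one attribute at a time. Each table has a
\emph{load}, initially zero. At a shared attribute $v$, the table with the larger
load leads, with ties broken by index. We take the value of its top ranked child.
If this value is not among the top $K$ children of the follower, the walk dies.
If it is there with a rank above $1$, we \emph{mark} $v$ and add one to the load of
the follower. At a private attribute, we take the top ranked child.

The output is $U=\phi(x)w(x)\prod_vZ_v$, with $Z_v$ as in (\ref{eq:Z}), or $U=0$ if
the walk dies. The leader of $v$ is determined by the random numbers of earlier
attributes. We can therefore apply Lemma~\ref{lem:one} conditionally, one attribute
at a time, to each fixed $x\in J$. This gives $\E[U]=W$.

The samples let us follow the walk as long as all loads are below $Q$. We let
$U'=0$ if some load reaches $Q$, and $U'=U$ otherwise. Our estimate $\hat W$ is
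the average of $U'$ over the $m$ trials.

\paragraph{One step}
Condition on the walk before a shared attribute $v$. Let $p_a$ and $q_a$ be the
shares of value $a$ at the current nodes of the leader and the follower, with
missing values having share zero. Define $h_v\geq0$ by
$1-h_v^2=\sum_a\sqrt{p_aq_a}$. Let $G_v=\sqrt{p_aq_a}\,Z_v$ if the walk continues
with $a$, and $G_v=0$ if it dies. For private attributes, and after the walk has
died, let $G_v=1$ and $h_v=0$. With $G=\prod_vG_v$, we have $|U|\leq BG$ by
(\ref{eq:factor}). We claim that, conditionally,
\begin{equation}\label{eq:step}
\E[G_v]=1-h_v^2,\qquad\E[G_v^2]\leq1+1/t,\qquad
\E[G_v;\,v\mbox{ marked}]\leq3h_v.
\end{equation}
Here $\E[X;\,A]$ is the expectation of $X$ times the indicator of $A$.

The first two claims follow from Lemma~\ref{lem:one} by summing over $a$. For the
third, let $\delta=\frac12\sum_a|p_a-q_a|$. Cauchy--Schwarz gives
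$\delta\leq\sqrt2\,h_v$. A common value $a$ is ranked first by both tables when
$\alpha(a')>\alpha(a)\max\{p_{a'}/p_a,q_{a'}/q_a\}$ for all $a'\neq a$.
Integrating over $\alpha(a)$, as in \cite{MJ}, we find that this has probability
\[\frac1{\sum_{a'}\max\{p_{a'}/p_a,\,q_{a'}/q_a\}}\geq
\frac{\min\{p_a,q_a\}}{1+\delta}\geq(1-\delta)\min\{p_a,q_a\}.\]
In this event, $v$ is unmarked and $Z_v\geq1/p_a$. Subtracting these contributions
from $\E[G_v]$, we get
\begin{align*}
\E[G_v;\,v\mbox{ marked}]
&\leq\sum_{a:\,p_aq_a>0}\sqrt{p_aq_a}\,\big(1-(1-\delta)\min\{1,q_a/p_a\}\big)\\
&\leq\delta+\sum_{a:\,q_a<p_a}\sqrt{q_a/p_a}\,(p_a-q_a)\ \leq\ 2\delta\ \leq\ 3h_v.
\end{align*}
This proves (\ref{eq:step}). In particular, $\E[U'^2]\leq B^2(1+1/t)^t\leq3B^2$.

\paragraph{The marked attributes are sparse}
Let $H=\sum_vh_v^2$. Since $(1-h^2)e^{h^2}\leq1$, successive conditioning gives
$\E[Ge^H]\leq1$. Hence
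\begin{equation}\label{eq:far}
\E[G;\,H>\Lambda]\leq e^{-\Lambda}.
\end{equation}
Consider a set $S$ of $s$ tables. Let $V(S)$ be the shared attributes with both
their tables in $S$, and let $n_S$ be the number of these that are marked. Since
$(1+3h)e^{-3h}\leq1$, we get in the same way that
\[\E\Big[G\cdot2^{n_S}\exp\Big(-3\sum_{v\in V(S)}h_v\Big)\Big]\leq1.\]
We have $|V(S)|\leq s^2/2$. Thus $H\leq\Lambda$ implies
$\sum_{v\in V(S)}h_v\leq s\sqrt\Lambda$, and $n_S>\Delta s$ is only possible if
$s>2\Delta\geq\sqrt\Lambda$. For such $s$,
\[\E[G;\,H\leq\Lambda,\ n_S>\Delta s]\leq2^{-\Delta s}e^{3s\sqrt\Lambda}
\leq(2r)^{-s}e^{-s\sqrt\Lambda}\leq(2r)^{-s}e^{-\Lambda}.\]
There are at most $r^s$ sets of size $s$. Summing over $S$ and adding
(\ref{eq:far}), we conclude that
\begin{equation}\label{eq:dense}
\E[G;\,n_S>\Delta|S|\mbox{ for some }S]\leq2e^{-\Lambda}=\eps/2.
\end{equation}

\paragraph{Sparse marks give small loads}
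Suppose $n_S\leq\Delta|S|$ for all $S$. We use the halving argument for greedy load
balancing \cite{ANR}. Let $S_z$ be the set of tables with final load at least $z$.
A table in $S_{z+2\Delta}$ had its load increased at least $2\Delta$ times from a
value of at least $z$. Each time, the leader also had load at least $z$, so the
marked attribute is in $V(S_z)$. A marked attribute increases only one load, so
$2\Delta|S_{z+2\Delta}|\leq\Delta|S_z|$. Starting from $|S_0|=r$, we find that $S_Q$
is empty, and then $U'=U$.

By (\ref{eq:dense}), the bias of $U'$ is therefore at most $\eps B/2$. The mean
squared error of $\hat W$ is at most $3B^2/m+\eps^2B^2/4\leq\eps^2B^2$. This
completes the proof of Theorem~\ref{thm:quasi}.

\section{A pattern for all choices of leaders}\label{sec:hyper}
A table does not know if it will need many trials with low ranks or few trials
with high ranks. We can afford to prepare for all cases. The \emph{hyperbolic
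pattern} with integer parameter $k_i\geq1$ consists of the addresses with
\[j\prod_{v\in V_i}R_v\leq k_i.\]
For given ranks, there are at most $k_i/\prod_vR_v$ choices of $j$, so the pattern
has at most $k_i(1+\ln k_i)^d$ addresses. We also allow a table to be stored in
full. Then we set $k_i=\infty$, since the row at any address can be recomputed.
If all tables are stored in full, we just compute $W$ exactly.

For $x\in J$, define
\[P_v(x)=\max_{i:v\in V_i}\rho_{i,v}(x),\qquad
T(x)=\frac{w(x)}{\prod_vP_v(x)},\qquad
s_i(x)=\prod_{v\in V_i}\frac{P_v(x)}{\rho_{i,v}(x)}\geq1.\]
Think of a box of tuples with side lengths $1/P_v(x)$, all of weight $w(x)$. Then
$T(x)$ is the weight of the box, and $s_i(x)$ is the number of such boxes that table
$i$ appears to have room for.

\begin{proposition}\label{prop:hyper}
With hyperbolic patterns and any sampling weights, there are plans such that for
every $\phi$,
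\[\E|\hat W-W|=O\Big(\max_{x\in J}\,\max_i\ T(x)\min\big\{1,\sqrt{s_i(x)/k_i}\big\}\Big).\]
\end{proposition}
\begin{proof}
For each tuple, we let $v$ be led by the first table with the largest share. This
divides $J$ into at most $\prod_vc_v$ classes with common leaders, and it suffices
to bound the error for one class $I$. By (\ref{eq:rule}) applied to the shares of
the leaders,
\begin{equation}\label{eq:prob}
\sum_{x\in I}\prod_vP_v(x)\leq1.
\end{equation}
Set $\mu(x)=\max_is_i(x)/k_i$.

First consider the tuples with $\mu(x)\leq3^{-d}$. For followers, we use the rank
limits
\[K_{i,v}=1+\lceil P_v/\rho_{i,v}\rceil\leq3P_v/\rho_{i,v}.\]
We use $m(x)=\lfloor3^{-d}/\mu(x)\rfloor\geq3^{-d}/(2\mu(x))$ trials. This is a valid
plan, because $m(x)\prod_{v\in V_i}K_{i,v}\leq m(x)3^ds_i(x)\leq k_i$. Also,
$M_v\leq(2c_v-1)/P_v$. By Lemma~\ref{lem:sum}, the variance from these tuples is
\[O\Big(\sum_xT(x)^2\mu(x)\prod_vP_v(x)\Big).\]
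By (\ref{eq:prob}), their expected error is at most a constant times the largest
$T(x)\sqrt{\mu(x)}$ among them.

Next consider the tuples with $\mu(x)>3^{-d}$. Here we use one trial and all rank
limits $1$. The estimate $\hat w(x)$ is non-negative and unbiased, so
$\E|\hat w(x)-w(x)|\leq2w(x)=2T(x)\prod_vP_v(x)$. By (\ref{eq:prob}), their expected
error is at most twice the largest $T(x)$ among them. This suffices, since
$\min\{1,\sqrt{\mu(x)}\}\geq3^{-d/2}$ for these tuples.
\end{proof}

\subsection{Fractional edge covers}
To prove Theorem~\ref{thm:agm}, we give table $i$ power $p_i$ sampling weights and
the hyperbolic pattern with parameter $k_i$. Let $B=\prod_i\|w_i\|_{p_i}$. At a
private attribute, the only share is $P_v$, so (\ref{eq:factor}) gives
\[w(x)=B\prod_is_i(x)^{-\theta_i}
\prod_{\textnormal{shared }v}P_v(x)^{\sum_{i:v\in V_i}\theta_i}
\prod_{\textnormal{private }v}P_v(x).\]
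Since $P_v\leq1$ and $\theta$ is a cover, we get
$T(x)\leq B\prod_is_i(x)^{-\theta_i}$. For any table $i$, set
$\beta=\min\{\theta_i,1/2\}$. Then
\[T(x)\min\big\{1,\sqrt{s_i(x)/k_i}\big\}\leq
B\,s_i(x)^{-\beta}\,(s_i(x)/k_i)^{\beta}=Bk_i^{-\beta}\leq\eps B.\]
Theorem~\ref{thm:agm} now follows from (\ref{eq:unbias}) and
Proposition~\ref{prop:hyper}.

With unit weights and no private attributes, the sampling weights do not depend
on $p_i$. Neither do the plans, so one sample and one estimate serve all the AGM
bounds at once.

\section{Near-optimality of trie priority sampling}\label{sec:opt}
We will show that the boxes behind Proposition~\ref{prop:hyper} are obstacles for
every summary. A \emph{box} with sides $(n_v)_{v\in V}$ is a product of sets of $n_v$
values, one set for each attribute.

\subsection{A lower bound for all summaries}
\begin{lemma}\label{lem:lower}
Let $X_1,\ldots,X_s$ be boxes with sides $(n_v)$ and with disjoint projections on
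$V_i$. Let $D_1,\ldots,D_s\in\mathcal D$ be databases that have the same table $i$,
and suppose the join of $D_g$ contains every tuple of $X_g$, with weight at least
$\lambda$. Set $T=\lambda\prod_vn_v$. If $s\prod_{v\in V_i}n_v\geq4k$, then
\[\OPT_k(\mathcal D)\geq\frac T{51}\min\big\{1,\sqrt{s/k}\big\}.\]
This holds even if all tables other than $i$ are stored in full.
\end{lemma}
\begin{proof}
Let $n=\prod_{v\in V_i}n_v$ and $z=\lceil4k/s\rceil\leq n$. For each box, split the
$n$ rows in its projection into $z$ groups of at least $n/(2z)$ rows. In $D_g$, the
tuples of $X_g$ that use any one of its groups weigh at least $T/(2z)$ in total.
There are $sz\geq4k$ groups altogether.

We give all rows of group $u$ the same uniformly random $b$-bit record $Y_u$,
independently for each group. All other records are fixed. Independently, we pick a
uniformly random $g\in\{1,\ldots,s\}$ and a fair bit $\xi(u,y)$ for each group $u$ and
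possible record $y$. The database is $D_g$. The query selects a tuple if it is in
$X_g$ and its row in table $i$ has a group $u$ and a record $y$ with $\xi(u,y)=1$. It
suffices to bound the average error on this input for each fixed value of the
randomness of the scheme.

The summary $\sigma$ of table $i$ is a function of $Y=(Y_u)_u$ alone. Draw $Y'$
independently from the distribution of $Y$ given $\sigma$, and let
$\delta_u=\Pr[Y_u\neq Y_u']$. By Fano's inequality, the entropy of $Y_u$ given $\sigma$
is at most $1+\delta_ub$. The sum of these entropies is at least $szb-kb$. Hence
\[\sum_u\delta_u\geq sz-k-sz/b\geq sz/2.\]
Thus $Y$ and $Y'$ differ, on average, in at least $z/2$ groups of the box $X_g$.

Let $W$ and $W'$ be the true answers for $Y$ and $Y'$. Let $C\leq z$ count the groups
$u$ of $X_g$ with $\xi(u,Y_u)\neq\xi(u,Y_u')$. Then $\E[C]\geq z/4$. Given $g$, $Y$, $Y'$,
and the set of these groups, $W-W'$ is a sum of $C$ terms with independent random
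signs, each of magnitude at least $T/(2z)$. Khintchine's inequality \cite{Sza} says
that the expected magnitude of such a sum is at least $1/\sqrt2$ times the Euclidean
norm of the terms. Since $\sqrt C\geq C/\sqrt z$, we get
\[\E|W-W'|\geq\frac T{2z}\cdot\frac{\E[C]}{\sqrt{2z}}\geq\frac T{8\sqrt{2z}}.\]
The scheme gives the same estimate for $Y$ and $Y'$, and the two inputs have the same
distribution. Its average error is therefore at least $T/(16\sqrt{2z})$. Finally,
$z\leq5\max\{1,k/s\}$ and $16\sqrt{10}<51$.
\end{proof}

\paragraph{The exponents are optimal}
Consider an exact cover and a table $i$ with a shared attribute $v$. We use unit
weights, and let the tables contain only the rows required by
Lemma~\ref{lem:lower}. As before, $B=\prod_h\|w_h\|_{p_h}$.

First take $s=4k$ boxes with all sides $1$ and with different values at $v$. Then
$B=(4k)^{1/p_i}$, while the error is at least $1/51$. Next take a single box with
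$n_v=4k$ and all other sides $1$. Then $B=T=4k$, while the error is at least
$B/(51\sqrt k)$. Thus an error of $\eps B$ requires
$k=\Omega(\eps^{-\max\{2,p_i\}})$, matching Theorem~\ref{thm:agm}. The second example
also shows that the rate $1/\eps^2$ from Theorem~\ref{thm:var} is optimal whenever
some attribute is used by exactly two tables.

\subsection{Unit weights}
We now prove Theorem~\ref{thm:opt}(a). Let table $h$ have $N_h$ rows. If $N_h<8k$, we
store it in full. Otherwise, we use unit sampling weights and the hyperbolic pattern
with parameter $k$. Tables stored in full also get unit sampling weights.

Take $x$ and $i$ attaining the maximum in Proposition~\ref{prop:hyper}. We may assume
that the maximum is positive, so $N_i\geq8k$. Set $n_v=\lfloor1/P_v(x)\rfloor\geq1$.
Then $T(x)\leq2^{|V|}\prod_vn_v$. The shares on a path in table $h$ multiply to $1/N_h$,
so
\[\prod_{v\in V_h}n_v\leq N_h/s_h(x)\leq N_h\qquad\mbox{for every table }h.\]
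Let $s=\lfloor N_i/\prod_{v\in V_i}n_v\rfloor$. Then $s\geq s_i(x)/2$ and
$s\prod_{v\in V_i}n_v\geq N_i/2\geq4k$.

Take $s$ boxes with sides $(n_v)$ on disjoint sets of values. In $D_g$, table $i$
holds the projections of all the boxes, and each other table holds the projection of
$X_g$. We pad the tables to the right sizes, using the same padding for table $i$ in
all $D_g$. Lemma~\ref{lem:lower} gives
\[\OPT_k(\mathcal D)=\Omega\Big(T(x)\min\big\{1,\sqrt{s_i(x)/k}\big\}\Big),\]
which matches Proposition~\ref{prop:hyper}.

\subsection{Arbitrary weights and shapes}
For Theorem~\ref{thm:opt}(b), each table first splits itself into nearly regular
\emph{pieces}, by the usual dyadic bucketing. We split the rows according to
$\lfloor\log_2w\rfloor$, where $w$ is the weight. We then go through the levels from
the last to the first. At level $v$, we split each current piece according to
$\lfloor\log_2\nu\rfloor$, where $\nu$ is the number of children, within the piece, of
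the parent of the row's node at level $v$. Such a split moves whole subtrees, so it
does not disturb the levels already treated.

We end with at most $L^{d+1}$ pieces. A piece of table $h$ has weights in some range
$[\lambda_h,2\lambda_h)$. Its fan-outs at level $v$ are in some range
$[n_{h,v},2n_{h,v})$, where $n_{h,v}$ is a power of two. Within the piece, we choose the
sampling weights so that siblings have equal shares. If
$\prod_{v\in V_h}n_{h,v}<4k$, the piece has $O(k)$ rows and is stored in full.
Otherwise, we use the hyperbolic pattern with parameter $k$. In total, we keep
$O(kL^{2d+1})$ rows per table.

The join is the disjoint union of at most $L^{(d+1)r}$ joins, each using one piece from
every table. We add up their unbiased estimates. It remains to show that each of them
has expected error $O(\OPT_k(\mathcal D))$.

Fix one piece from every table, and set
\[n_v=\min_{h:v\in V_h}n_{h,v},\qquad\lambda=\prod_h\lambda_h,\qquad
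T=\lambda\prod_vn_v.\]
Every tuple in this join has $1/(2n_v)<P_v(x)\leq1/n_v$, so $T(x)=O(T)$. Let $i$ be a
table whose piece is not stored in full, and set $s=\prod_{v\in V_i}(n_{i,v}/n_v)$. Then
$s_i(x)\leq2^ds$. By Proposition~\ref{prop:hyper}, it suffices to prove that
$\OPT_k(\mathcal D)=\Omega(T\min\{1,\sqrt{s/k}\})$.

The trie of table $i$ contains, inside our piece, a complete subtrie with fan-outs
exactly $n_{i,v}$. At every node of this subtrie, we relabel the children at level $v$
with $1,\ldots,n_{i,v}$. We cut each of these ranges into intervals of length $n_v$, and
use the interval $1,\ldots,n_v$ for $v\notin V_i$. The products of the intervals are $s$
boxes $X_g$ with disjoint projections on $V_i$.

Likewise, the piece of each other table contains a complete subtrie with fan-outs
$n_v$. In $D_g$, we label it with the sides of $X_g$. All remaining nodes get distinct
unused values, which do not depend on $g$. Only labels have changed, so $D_g$ has the
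shape of the original database. Its join contains $X_g$ with weights at least
$\lambda$. Finally, $s\prod_{v\in V_i}n_v=\prod_{v\in V_i}n_{i,v}\geq4k$, so
Lemma~\ref{lem:lower} applies. This completes the proof of Theorem~\ref{thm:opt}.

\section{Sampling from a stream}\label{sec:stream}
Suppose the rows of a table arrive sorted by key, as in an index scan. With unit or
power $p$ sampling weights, we can then draw the sample in one pass.

Ranks do not change if we replace shares by sampling weights. The sampling weight of
a node is known when its last row has passed. The only exception is at private
levels, where the factor $f_i(y)^{p-1}$ is still missing, but this factor is common to
all siblings.

We keep one reservoir for each node on the current path. It holds the sample that we
would draw from the completed children of the node if the node and its ancestors all
had rank $1$. When a child is completed, we compute its priority in each trial and
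merge its reservoir into that of its parent. We then drop the rows whose addresses
have left the pattern. Later arrivals can only increase ranks, so a dropped row is
never needed again. Each retained node remembers its sampling weight and the highest
priority among its dropped children. At the end, this gives us the shares and the
stored priorities. We hold $O(d\,|A_i|)$ rows at any time, regardless of the size of
the table. For Theorem~\ref{thm:opt}(b), the partition into pieces is computed
beforehand.

\section{Conclusions}\label{sec:concl}
Separately drawn samples can estimate arbitrary subset sums over any join. They
achieve the variance bound of sketches, and no summary tailored to the shape of the
database does much better in the worst case.

Several questions remain. We have assumed fully random hashing, and our one-pass
algorithm needs sorted input. We do not know if the quasi-polynomial factor in
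Theorem~\ref{thm:quasi} can be made polynomial, or how many of the logarithmic factors
in Theorems~\ref{thm:agm} and~\ref{thm:opt} are needed. Finally, the shape does not
record how often a value recurs under different parents, and a scheme that is
promised such information may do better.

\end{document}
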